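\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\osc}{\operatorname*{ess\,osc}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{\textbf{An Elementary Proof of the $C^{1,1}$ Target Threshold\\
for Minimizing Constraint Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a local minimizer of the Dirichlet energy among maps that avoid
the interior of an obstacle $K\subset\R^m$.  Liu recently showed that $u$ is
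locally $W^{2,\infty}$ on its continuity set whenever $\partial K$ is
$C^{1,1}$.  We give a short proof of this theorem.  A truncation shows that,
on a ball where $u$ has small oscillation $\omega$, it differs from its
harmonic replacement by $O(\omega^2)$ in the normal direction and by
$O(\omega^3)$ in the tangential directions.  Summing over dyadic balls then
gives the result.  The proof uses no Euler equation, and no elliptic theory
beyond basic properties of harmonic functions.
\end{abstract}

\section{Introduction and main results}

Fix $n\ge1$, $m\ge2$, and an open set $\Omega\subset\R^n$.  The obstacle
$K\subset\R^m$ is the closure of a bounded domain, and its boundary is
assumed to be a compact embedded hypersurface.  We write
\[
 \Gamma:=\partial K,
 \qquad
 M:=\R^m\setminus K,
 \qquad
 \overline M=\R^m\setminus\operatorname{int}K.
\]

\begin{definition}\label{def:minimizer}
We call $u\in W^{1,2}_{\rm loc}(\Omega;\overline M)$ a \emph{local
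minimizing constraint map} when
\[
 \int_B|Du|^2\dd x\le\int_B|Dv|^2\dd x
\]
for all balls $B\Subset\Omega$ and all $\overline M$-valued maps
$v\in u+W^{1,2}_0(B;\R^m)$.
\end{definition}

Denote by $\osc_Bu$ the diameter of the essential range of $u|_B$.  The
continuity set of $u$ is
\[
 \Reg_0(u):=\Bigl\{x\in\Omega:\lim_{r\downarrow0}\osc_{B_r(x)}u=0\Bigr\}.
\]
That this set is open will be part of the conclusion.

Constraint maps share features with minimizing harmonic maps and with
solutions of the scalar obstacle problem.  Like the former, whose partial
regularity is due to Schoen--Uhlenbeck \cite{SU}, they can be discontinuous.
Like the latter, they are in general no better than $C^{1,1}$ at the free
boundary.  The scalar $C^{1,1}$ estimate goes back to Frehse \cite{Frehse};
see also \cite{KS,Caffarelli1998}.

For smooth obstacles in the target, the regularity theory was developed by
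Duzaar--Fuchs \cite{DF} and Duzaar \cite{Duzaar}, and
Figalli--Kim--Shahgholian \cite{FKS} showed that continuous minimizers are
locally $C^{1,1}$.  Figalli, Guerra, Kim, and Shahgholian
\cite[Problem~7.1]{FGKS} asked how much smoothness of $\Gamma$ this
conclusion requires.  Liu \cite{Liu} answered the question with the two
theorems below.  Our contribution is a simpler proof of the first.

\begin{theorem}[Liu]\label{thm:main}
If $\Gamma$ is of class $C^{1,1}$, then for every local minimizing
constraint map $u$ the set $\Reg_0(u)$ is open and
\[
 u\in W^{2,\infty}_{\rm loc}(\Reg_0(u);\R^m)
 \subset C^{1,1}_{\rm loc}(\Reg_0(u);\R^m).
\]
In particular, $u$ is of class $W^{2,\infty}$ on a ball around any point at
which one of its representatives is continuous.
\end{theorem}

No H\"older exponent below one can take the place of the hypothesis on
$\Gamma$.

\begin{theorem}[Liu]\label{thm:sharpness}
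Given $0<\alpha<1$ and $n\ge1$, one can find a compact convex body
$K_\alpha\subset\R^2$ with boundary in $C^{1,\alpha}\setminus C^{1,1}$, a
cube $\Omega\subset\R^n$ centered at the origin, and a map
$u\in C^{1,\alpha}(\overline\Omega;\R^2\setminus\operatorname{int}K_\alpha)$
that has least Dirichlet energy among the
$(\R^2\setminus\operatorname{int}K_\alpha)$-valued maps with its trace and
is not $C^{1,1}$ on any neighborhood of the origin.
\end{theorem}

The proof of Theorem~\ref{thm:main} in \cite{Liu} constructs a retraction
onto $\overline M$ from positive-reach geometry and reaches Lipschitz
continuity by two Campanato iterations.  It then derives an Euler equation
with bounded right-hand side by penalization, and concludes with
Calder\'on--Zygmund theory and a Newton-potential estimate.  We replace
these steps by one pointwise comparison.  Suppose that $u$ has small
oscillation $\omega$ on a ball and touches $\Gamma$ there, at a point with
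unit normal $\nu$ and tangential projection $P$.  Then its harmonic
replacement $h$ satisfies
\begin{equation}\label{eq:idea}
 0\le\nu\cdot(u-h)\le C\omega^2,
 \qquad
 |P(u-h)|\le C\omega\,\nu\cdot(u-h).
\end{equation}
The reason for the second inequality is that $u$ can be pushed in any
constant direction $e$ that points away from the obstacle, which forces
$e\cdot(u-h)\ge0$.  These directions fill a half-space up to an angle
$O(\omega)$, so $u-h$ is confined to a cone of aperture $O(\omega)$ around
$\nu$.

Several ingredients have earlier sources.  Truncation is the standard route
to comparison principles for variational inequalities \cite{KS}.  Summing
differences of harmonic replacements on dyadic balls is Wang's method for
the Schauder estimates \cite{Wang}, in the spirit of Caffarelli
\cite{Caffarelli1989}.  We use Harnack's inequality as in the classical
proof of quadratic growth for the scalar problem \cite{Caffarelli1998}.
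From \cite{Liu} we keep the splitting of the Hessian along the normal at a
nearby contact point, with a gain of one order in the tangential part, and
the observation that $h$ enters the obstacle only to depth $O(\omega^2)$.
A variation in one constant direction also occurs there.  What we add is
the use of the whole cone of such directions, and the resulting estimate
\eqref{eq:idea}, which requires no prior regularity of $u$.  No result of
\cite{Liu} is assumed.

The proof consists of three propositions.  Section~\ref{sec:comparison}
establishes \eqref{eq:idea}, Section~\ref{sec:lipschitz} deduces linear
decay of the oscillation, and Section~\ref{sec:hessian} bounds the Hessians
of the harmonic replacements and proves Theorem~\ref{thm:main}.  For
completeness, Section~\ref{sec:sharpness} verifies Liu's example.

\section{\texorpdfstring{$C^{1,1}$}{C1,1} targets and harmonic replacement}
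\label{sec:comparison}

In Sections~\ref{sec:comparison}--\ref{sec:hessian}, $\Gamma$ and $u$ are
as in Theorem~\ref{thm:main}, and $C$ denotes constants depending only on
$n$.  The \emph{harmonic replacement} of $u$ in a ball $B\Subset\Omega$ is
the harmonic map $h\in u+W^{1,2}_0(B;\R^m)$, that is, $\Delta h=0$ with no
constraint imposed.  We quote three facts about harmonic functions
\cite[Theorems~8.1, 2.10, and~2.5]{GT}, all of them immediate when $n=1$.
The first is the maximum principle: if $e\in\R^m$ and $e\cdot u\ge c$ a.e.\
in $B$, then $e\cdot h\ge c$ in $B$.  The other two are the interior
estimate and Harnack's inequality:
\begin{align}
 \sup_{B_{2r/3}}\bigl(r|Dg|+r^2|D^2g|\bigr)&\le C\sup_{B_r}|g|
 &&\text{for harmonic }g:B_r\to\R^m,\label{eq:interior}\\
 \sup_{B_{3r/4}}H&\le C\inf_{B_{3r/4}}H
 &&\text{for harmonic }H:B_r\to[0,\infty).\label{eq:harnack}
\end{align}

Call an open ball $Q\subset\R^m$ a \emph{chart} if there is $f\in C^1(Q)$
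with
\begin{equation}\label{eq:chart}
 M\cap Q=\{f>0\},
 \qquad
 \Gamma\cap Q=\{f=0\},
 \qquad
 |Df|\ge1,
 \qquad
 \Lip(Df)\le1.
\end{equation}
We may assume that the charts cover $\overline M$.  Indeed, a ball
contained in $M$ is a chart, with $f$ affine.  The compact set $\Gamma$ is
covered by finitely many balls in each of which, in rotated coordinates,
$M=\{(z,s):s>\phi(z)\}$ with $\phi\in C^{1,1}$; there we take
$f(z,s)=s-\phi(z)$.  Replacing $(K,u)$ by $(\kappa K,\kappa u)$ preserves
minimality and divides each $\Lip(D\phi)$ by $\kappa$, so one large
dilation gives \eqref{eq:chart}.

Call a ball $B\Subset\Omega$ \emph{good} if the essential range $S$ of
$u|_B$ lies in a chart and has diameter $\omega\le\frac12$.  Then $S$ is a
compact subset of $\overline M$, and $u\in S$ a.e.\ in $B$.  Every ball
contained in a good ball is good.

\begin{proposition}\label{prop:comparison}
Let $B$ be a good ball, with $S$ and $\omega$ as above, and let $h$ be the
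harmonic replacement of $u$ in $B$.  Then
\begin{equation}\label{eq:quadratic}
 |u-h|\le4\omega^2\quad\text{a.e. in }B.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $S\cap\Gamma=\emptyset$, then $u=h$ a.e.\ in $B$.
\item If $p\in S\cap\Gamma$, let $\nu$ be the unit normal at $p$ pointing
into $M$, and let $P:=I-\nu\otimes\nu$.  Then, a.e.\ in $B$,
\begin{gather}
 |P(u-h)|\le4\omega^3,\label{eq:cubic}\\
 -\tfrac12\omega^2\le\nu\cdot(h-p)\le\nu\cdot(u-p).\label{eq:sandwich}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\omega>0$.  Put $w:=u-h\in W^{1,2}_0(B;\R^m)$, which is
bounded by the maximum principle.

\medskip
\noindent\emph{Step 1: truncation in a constant direction.}
Let $e\in\R^m$ and $c\ge0$.  We claim that $e\cdot w\ge-c$ a.e., provided
that for some $\delta>0$
\begin{equation}\label{eq:push}
 u(x)+[0,\delta]\,e\subset\overline M
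 \quad\text{for a.e. }x\in\{e\cdot w<-c\}.
\end{equation}
The function $\zeta:=(-e\cdot w-c)_+$ is bounded and belongs to
$W^{1,2}_0(B)$.  By \eqref{eq:push}, $u+t\zeta e$ is a competitor for all
small $t>0$.  Since $h$ is harmonic,
\[
 \int_BD(e\cdot u)\cdot D\zeta
 =\int_BD(e\cdot w)\cdot D\zeta
 =-\int_B|D\zeta|^2.
\]
Minimality therefore gives
\[
 0\le\int_B|D(u+t\zeta e)|^2-\int_B|Du|^2
 =\bigl(t^2|e|^2-2t\bigr)\int_B|D\zeta|^2.
\]
For small $t$ this forces $\zeta=0$, which is the claim.

If $S\cap\Gamma=\emptyset$, then $S$ is a compact subset of the open set
$M$.  Hence \eqref{eq:push} holds with $c=0$ for every $e$, and $w=0$.
This proves (i), and \eqref{eq:quadratic} in that case.

\medskip
\noindent\emph{Step 2: pushing away from the obstacle.}
Now let $p\in S\cap\Gamma$.  Take a chart containing $S$ and divide its
function $f$ by $|Df(p)|\ge1$.  Then $f(p)=0$, $Df(p)=\nu$, and still
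$\Lip(Df)\le1$, so
\begin{equation}\label{eq:taylor}
 |Df(y)-\nu|\le\omega,
 \qquad
 |f(y)-\nu\cdot(y-p)|\le\tfrac12\omega^2
 \qquad(y\in S).
\end{equation}
For a unit vector $\tau\perp\nu$, set $e:=2\omega\nu-\tau$.  Then
$|e|\le\sqrt2$, and
\[
 Df\cdot e\ge2\omega-\sqrt2\,\omega>0\quad\text{on }S.
\]
Thus $f$ increases in the direction $e$ on a neighborhood of the compact
set $S$, and \eqref{eq:push} holds with $c=0$.  Step~1 gives
$\tau\cdot w\le2\omega\,\nu\cdot w$ a.e.  Taking the supremum over a
countable dense set of such $\tau$, we obtain
\begin{equation}\label{eq:cone}
 |Pw|\le2\omega\,\nu\cdot w\quad\text{a.e. in }B.
\end{equation}
In particular $\nu\cdot w\ge0$, which is the upper bound in
\eqref{eq:sandwich}.

\medskip
\noindent\emph{Step 3: pushing toward the obstacle.}
Since $f\ge0$ on $S$, \eqref{eq:taylor} gives
$\nu\cdot(u-p)\ge-\frac12\omega^2$ a.e.  The maximum principle then gives
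the lower bound in \eqref{eq:sandwich}.  Consequently, a.e.\ on
$\{\nu\cdot w>2\omega^2\}$,
\[
 f(u)\ge\nu\cdot w+\nu\cdot(h-p)-\tfrac12\omega^2\ge\omega^2.
\]
The set $S\cap\{f\ge\omega^2\}$ is a compact subset of $M$, so
\eqref{eq:push} holds with $e=-\nu$ and $c=2\omega^2$.  By Step~1,
$\nu\cdot w\le2\omega^2$ a.e.  Inserting this in \eqref{eq:cone} proves
\eqref{eq:cubic}, and $|w|\le2\omega^2+4\omega^3\le4\omega^2$ proves
\eqref{eq:quadratic}.
\end{proof}

\section{From small oscillation to linear decay}\label{sec:lipschitz}

Fix a good ball.  After a dilation of the source it has the form $B_1(x)$.
For $k\ge0$ put
\[
 r_k:=2^{-k},
 \qquad
 U_k:=B_{r_k}(x),
\]
and let $S_k$, $\omega_k$, and $h_k$ be the essential range, the
oscillation, and the harmonic replacement of $u$ in $U_k$.  Both $S_k$ and
$\omega_k$ decrease with $k$.  Let $h_{-1}$ be a constant map with value in
$S_0$, and define harmonic increments $g_j:=h_j-h_{j-1}$ on $U_j$, so that
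\begin{equation}\label{eq:telescope}
 h_k=h_{-1}+g_0+\dots+g_k\quad\text{on }U_k.
\end{equation}
The maximum principle and \eqref{eq:quadratic} give, respectively,
\begin{equation}\label{eq:increments}
 \sup_{U_0}|g_0|\le\omega_0,
 \qquad
 \sup_{U_j}|g_j|\le8\omega_{j-1}^2\quad(j\ge1).
\end{equation}

\begin{proposition}\label{prop:lipschitz}
There is $A=A(n)\ge1$ such that, if $\omega_0\le\varepsilon:=1/(8A^2)$,
then
\begin{equation}\label{eq:linear}
 \omega_k\le2A\omega_0r_k\qquad(k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:quadratic},
\[
 \omega_{k+1}\le2r_{k+1}\sup_{U_{k+1}}|Dh_k|+8\omega_k^2.
\]
Apply \eqref{eq:interior} to each $g_j$ on $U_j$.  By \eqref{eq:telescope}
and \eqref{eq:increments},
\[
 \sup_{U_{k+1}}|Dh_k|
 \le C\omega_0+C\sum_{j=1}^{k}\frac{\omega_{j-1}^2}{r_j}.
\]
Hence there is $A=A(n)\ge1$ with
\begin{equation}\label{eq:recursion}
 \frac{\omega_{k+1}}{r_{k+1}}
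 \le A\Bigl(\omega_0+\sum_{j=0}^k\frac{\omega_j^2}{r_j}\Bigr)
 \qquad(k\ge0).
\end{equation}
The bound \eqref{eq:linear} is trivial for $k=0$.  If it holds up to the
index $k$, then the sum in \eqref{eq:recursion} is at most
$4A^2\omega_0^2\sum_jr_j\le8A^2\omega_0^2\le\omega_0$.  So it holds for
$k+1$ as well.
\end{proof}

\section{The uniform Hessian estimate}\label{sec:hessian}

We keep the notation of Section~\ref{sec:lipschitz}.

\begin{proposition}\label{prop:hessian}
If $\omega_0\le\varepsilon$, then
\begin{equation}\label{eq:hessian}
 \sup_{U_{k+1}}|D^2h_k|\le C\omega_0\qquad(k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
In the first two steps we suppose that there is a point
$p\in S_{k+1}\cap\Gamma$.  Then $p\in S_j$ for all $j\le k$, so
Proposition~\ref{prop:comparison}(ii) applies on each of $U_0,\dots,U_k$
with the same $\nu$ and $P$.

\medskip
\noindent\emph{Step 1: the tangential part.}
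By \eqref{eq:cubic} and \eqref{eq:linear}, for $1\le j\le k$,
\[
 \sup_{U_j}|Pg_j|\le8\omega_{j-1}^3\le C\omega_0r_j^3,
\]
while $\sup_{U_0}|Pg_0|\le\omega_0$.  Thus \eqref{eq:interior} and
\eqref{eq:telescope} give
\[
 \sup_{U_{k+1}}|D^2(Ph_k)|\le C\omega_0\sum_{j=0}^kr_j\le C\omega_0.
\]

\medskip
\noindent\emph{Step 2: the normal part.}
By \eqref{eq:sandwich}, the harmonic function
$H:=\nu\cdot(h_k-p)+\omega_k^2$ satisfies
\[
 0\le H\le|u-p|+\omega_k^2\quad\text{a.e. in }U_k.
\]
As $p$ belongs to the essential range of $u$ on $U_{k+1}$, it follows that
$\inf_{U_{k+1}}H\le\omega_k^2$.  By \eqref{eq:harnack}, $H\le C\omega_k^2$
on $B_{3r_k/4}(x)$.  Applying \eqref{eq:interior} on that ball and using
\eqref{eq:linear}, we find
\[
 \sup_{U_{k+1}}|D^2(\nu\cdot h_k)|\le Cr_k^{-2}\omega_k^2\le C\omega_0.
\]
This proves \eqref{eq:hessian} whenever $S_{k+1}$ meets $\Gamma$.

\medskip
\noindent\emph{Step 3: scales without contact.}
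Suppose that $S_{k+1}\cap\Gamma=\emptyset$, and let $l\in\{0,\dots,k\}$ be
the least index with $S_{l+1}\cap\Gamma=\emptyset$.  Write
\[
 h_k=h_{l-1}+\sum_{j=l}^kg_j\quad\text{on }U_k.
\]
If $l=0$, then $h_{l-1}$ is constant.  If $l\ge1$, then $S_l$ meets
$\Gamma$, and Steps~1 and~2 give $|D^2h_{l-1}|\le C\omega_0$ on
$U_l\supset U_{k+1}$.  By Proposition~\ref{prop:comparison}(i), $h_j=u$ on
$U_j$ for $j\ge l+1$.  Hence $g_j=0$ for $j\ge l+2$, and the sum has at
most two nonzero terms.  By \eqref{eq:interior}, \eqref{eq:increments}, and
\eqref{eq:linear}, each of them satisfies
\[
 \sup_{U_{k+1}}|D^2g_j|\le Cr_j^{-2}\sup_{U_j}|g_j|\le C\omega_0.
\]
So \eqref{eq:hessian} holds in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_0\in\Reg_0(u)$.  For small $r$, the essential ranges of $u$ on
$B_r(x_0)$ are nested nonempty compact subsets of $\overline M$, and their
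diameters tend to zero.  They therefore shrink to a point, which lies in
some chart.  Hence there is $R>0$ such that $B_{2R}(x_0)$ is good and
$\omega:=\osc_{B_{2R}(x_0)}u\le\varepsilon$.  Dilate the source so that
$R=1$.

Fix $\psi\in C_c^\infty(B_1(0))$ with $\int\psi=1$, and put
$\psi_k:=r_{k+1}^{-n}\psi(\cdot/r_{k+1})$.  For any $x\in B_1(x_0)$,
Propositions~\ref{prop:lipschitz} and~\ref{prop:hessian} apply to the good
ball $B_1(x)$, with $\omega_0\le\omega$.  Using $\int D\psi_k=0$ in the
first line and \eqref{eq:quadratic} in the last, we get
\begin{align*}
 |D(u*\psi_k)(x)|&\le Cr_k^{-1}\omega_k\le C\omega,\\
 |D^2(u*\psi_k)(x)|
 &\le\bigl|\bigl((D^2h_k)*\psi_k\bigr)(x)\bigr|
    +\bigl|\bigl((u-h_k)*D^2\psi_k\bigr)(x)\bigr|\\
 &\le C\omega_0+Cr_k^{-2}\omega_k^2\le C\omega.
\end{align*}
These bounds are uniform in $x$ and $k$, and $u*\psi_k\to u$ in
$L^2(B_1(x_0))$.  Undoing the dilation, we conclude that
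$u\in W^{2,\infty}(B_R(x_0);\R^m)$, with
\[
 R\|Du\|_{L^\infty(B_R(x_0))}+R^2\|D^2u\|_{L^\infty(B_R(x_0))}
 \le C\osc_{B_{2R}(x_0)}u.
\]
Thus $u$ has a $C^{1,1}$ representative on $B_R(x_0)$, and this ball lies
in $\Reg_0(u)$, which is therefore open.  Finally, a point at which some
representative of $u$ is continuous belongs to $\Reg_0(u)$.  This gives the
last assertion.
\end{proof}

\section{Sharpness in the H\"older scale}\label{sec:sharpness}

The example and the projection argument below are those of
\cite[Section~6]{Liu}.  They play no part in the proof of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sharpness}]
Let $F(y):=|y_1|^{1+\alpha}+|y_2|^{1+\alpha}$ and $K_\alpha:=\{F\le1\}$.
The function $F$ is convex and of class $C^{1,\alpha}$, and $DF\ne0$ on
$\{F=1\}$.  Hence $K_\alpha$ is a compact convex body with $C^{1,\alpha}$
boundary and unit normal $\nu=DF/|DF|$.  Parametrize the boundary by
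arclength as $\gamma=(\gamma_1,\gamma_2)$, with $\gamma(0)=(0,1)$.  Since
$\gamma'$ is $\nu\circ\gamma$ turned through a right angle,
$\gamma\in C^{1,\alpha}$ and $|\gamma_1'(0)|=1$.  As $t\to0$,
\[
 |\gamma_2'(t)|=|\nu_1(\gamma(t))|
 =\frac{|\gamma_1(t)|^\alpha}
       {\sqrt{|\gamma_1(t)|^{2\alpha}+|\gamma_2(t)|^{2\alpha}}}
 =(1+o(1))|t|^\alpha.
\]
So $\gamma'$ is not Lipschitz near $0$, and $\partial K_\alpha$ is not
$C^{1,1}$.

Choose $a>0$ smaller than a quarter of the perimeter of $K_\alpha$.  Then
every path in $\partial K_\alpha$ from $\gamma(-a)$ to $\gamma(a)$ has
length at least $2a$.  Set $\Omega:=(-a,a)^n$ and $u(x):=\gamma(x_1)$.
Only the minimality of $u$ remains to be checked.

Let $v\in u+W^{1,2}_0(\Omega;\R^2)$ take values in the closed set
$\R^2\setminus\operatorname{int}K_\alpha$.  On almost every segment of
$\Omega$ parallel to the $x_1$-axis, $v$ is an absolutely continuous path
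in that set from $\gamma(-a)$ to $\gamma(a)$.  The nearest-point projection
onto the convex set $K_\alpha$ is $1$-Lipschitz and carries this path to a
path in $\partial K_\alpha$ with the same endpoints.  Hence
$\int_{-a}^a|\partial_1v|\dd x_1\ge2a$, and the Cauchy--Schwarz inequality
gives $\int_{-a}^a|\partial_1v|^2\dd x_1\ge2a$.  Integrating in the
remaining variables, if there are any, yields
\[
 \int_\Omega|Dv|^2\dd x\ge(2a)^n=\int_\Omega|Du|^2\dd x.\qedhere
\]
\end{proof}

\end{document}
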